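\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\title{The Sharp Constant in the Gotsman-Linial Conjecture for Fixed Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pr}{\mathrm{Pr}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\as}{\mathbb{AS}}
\newcommand{\ns}{\mathbb{NS}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\ii}{\sqrt{-1}\,}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem*{defn}{Definition}

\begin{document}
\maketitle

\section{Introduction}

A function $f:\{-1,1\}^n\to\{-1,1\}$ is a degree-$d$ \emph{polynomial threshold function} (PTF) if it is the sign of a real polynomial of degree at most $d$. Its \emph{average sensitivity} $\as(f)$ is the expected number of coordinates of a uniformly random input whose flip changes the value of $f$. Gotsman and Linial \cite{GL} conjectured that the most sensitive degree-$d$ PTF is the symmetric one that alternates in sign on the $d+1$ central layers of the cube. This exact statement is false \cite{Chapman,KMW}, but the counterexamples gain only a factor of $1+O_d(1/n)$. Chapman therefore proposed a revised version. Let
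$$
\mu_n=\E|x_1+\cdots+x_n|=(1+o(1))\sqrt{2n/\pi},
$$
which is the average sensitivity of majority on $n$ bits.

\begin{conj}[Revised Gotsman-Linial Conjecture \cite{Chapman}]\label{mainConj}
Every degree-$d$ PTF $f$ in $n$ variables satisfies $\as(f)\leq d\mu_n$.
\end{conj}

The order of growth was recently settled by OpenAI \cite{OpenAI}, who proved that $\as(f)\leq 8d\sqrt n$. This is about ten times the conjectured bound. We determine the leading constant for every degree.

\begin{thm}\label{mainThm}
Fix $d\geq 1$. As $n\to\infty$, the maximum of $\as(f)$ over degree-$d$ PTFs in $n$ variables is
$$
\left(\sqrt{2/\pi}+o(1)\right)d\sqrt n .
$$
\end{thm}

Thus for fixed degree Conjecture \ref{mainConj} holds up to a factor of $1+o(1)$, and the function proposed by Gotsman and Linial is asymptotically extremal.

The same argument gives the sharp constant for the \emph{noise sensitivity} $\ns_\delta(f)$, the probability that $f$ changes when each coordinate of a uniform input is flipped independently with probability $\delta$.

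\begin{thm}\label{nsThm}
Fix $d\geq 1$. As $\delta\to 0$, the supremum of $\ns_\delta(f)$ over degree-$d$ PTFs in any number of variables is
$$
\left(2/\pi+o(1)\right)d\sqrt\delta .
$$
\end{thm}

The usual reduction from average sensitivity would give only $\sqrt{2/\pi}$ here. As far as we know, Theorem \ref{nsThm} is new even for $d=1$, where it closes the gap between Peres's upper bound \cite{Peres} and the noise sensitivity of majority. We also obtain a sharp bound for zero sets.

\begin{cor}\label{zeroCor}
Fix $d\geq1$. If $p$ is a real polynomial of degree at most $d$, and $f$ is $-1$ on the zeros of $p$ and $1$ elsewhere, then $\as(f)\leq (2\sqrt{2/\pi}+o(1))d\sqrt n$.
\end{cor}

Our proofs of these results use compactness, so they give no rate for the $o(1)$ terms and no uniformity in $d$. For unrestricted degree we record a more modest improvement, which comes from sharpening the last step of \cite{OpenAI}.

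\begin{prop}\label{uniformProp}
For all $n\geq d\geq 1$, every degree-$d$ PTF $f$ in $n$ variables has $\as(f)\leq 4d\mu_n\leq 4d\sqrt n$.
\end{prop}

\subsection{Previous Work}

The case $d=1$ of Conjecture \ref{mainConj} is due to O'Neil \cite{ONeil}. Bounds of the form $O_d(n^{1-1/O(d)})$ were found independently in \cite{DRST} and \cite{HKM}. Kane lowered the exponent to $5/6+o(1)$ in \cite{KaneDD}, and then proved in \cite{KaneGL} that
$$
\as(f)\leq \sqrt n(\log n)^{O(d\log d)}2^{O(d^2\log d)}.
$$
In 2026, Grebennikov \cite{Greb} presented an argument, which he credits to GPT-6 Pro, bounding the Fourier spectrum of a low-degree rational function. In the setting of Corollary \ref{zeroCor} it gives the constant $\sqrt{2\pi}$, and an example in \cite{Greb} shows that $2\sqrt{2/\pi}$ cannot be improved. Shortly afterwards the bound $8d\sqrt n$ for all PTFs appeared in \cite{OpenAI}, along with the consequence $\ns_\delta(f)\leq 8d\sqrt{2\delta}$.

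For halfspaces, Peres \cite{Peres} proved that $\ns_\delta(f)\leq(\sqrt{2/\pi}+o(1))\sqrt\delta$. The problem of lowering this constant to $2/\pi$ is recorded in \cite{OD}. For Gaussian inputs, the analogue of Theorem \ref{nsThm} was proved by Kane \cite{KaneG}.

\subsection{Overview of our Technique}

We study a polynomial $p$ in a bounded neighborhood of a typical sensitive edge, in the limit $n\to\infty$. The main step is a structure theorem: in such a neighborhood $p$ is a univariate polynomial $Q$ of a single linear form. The sensitive edges therefore lie along what we call walls, and $p$ changes sign at most $\deg Q$ times across a wall. We must then show that the total area of the walls, each counted $\deg Q$ times, is at most that of $d$ hyperplanes through the center of the cube. For this we build from $p$ a rational function of degree $d$ and modulus one which winds slowly around the circle, $\deg Q$ times, across each wall. On such functions the inequality of \cite{Greb} loses nothing. The proofs of Theorems \ref{mainThm} and \ref{nsThm} do not use \cite{OpenAI}.

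Section \ref{backSec} contains the finite estimates that we need and sets up the limit. Section \ref{overviewSec} discusses a model case and defines walls. Section \ref{mainSec} contains the structure theorem and the proofs of the results above.

\section{Background and Notation}\label{backSec}

\subsection{Notation}

The integer $d\geq1$ is fixed, and ``degree-$d$'' means of degree at most $d$. Polynomials are real unless stated otherwise. When $f=\sgn(p)$ we assume, after adding a small constant, that $p$ has no zeros on the cube. Random points $x$, indices $i\in[n]$ and tuples $T\in[n]^t$ are uniform and independent unless stated otherwise. We write $x^i$ for $x$ with coordinate $i$ flipped, and $x^T$ for the result of flipping the entries of $T$ in turn. Let
$$
\Delta_i g(x)=g(x^i)-g(x),\qquad \Delta_Tg(x)=g(x^T)-g(x).
$$
These operators do not increase degree, and $\Delta_{i_0}\cdots\Delta_{i_d}$ annihilates degree-$d$ polynomials when the indices are distinct. We write $\hat u(S)$ for the Fourier coefficients of a function $u$ on the cube. By H\"older's inequality and a fourth moment bound, $\mu_s\geq\sqrt{s/3}$. Finally, the binomial series gives numbers $a_t>0$ with $\sum_{t\geq1}a_t=1$ and
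\begin{equation}\label{sqrtEqn}
\sqrt{1-z}=\sum_{t\geq 1}a_t(1-z^t)\qquad(-1\leq z\leq 1).
\end{equation}

\subsection{Polynomials and Rational Functions on the Cube}

The first assertion below is the complex version of \cite[Lemma 2.1]{Greb}. We include its proof, which is unchanged.

\begin{lem}\label{energyLem}
Let $q$ be a complex degree-$d$ polynomial with no zeros on the cube, and let $u=q/\bar q$. Then
\begin{equation}\label{energyEqn}
\sum_S\mu_{|S|}|\hat u(S)|^2\leq 2d .
\end{equation}
Consequently, for fixed $t_0$ and uniformly in $q$,
\begin{equation}\label{energyEqn2}
\sqrt n\sum_{t\leq t_0}a_t\,\E_{x,\,T\in[n]^t}|\Delta_Tu(x)|^2\leq 4\sqrt\pi\, d+o(1).
\end{equation}
\end{lem}
\begin{proof}
Let $V_k$ be the space of complex functions of degree at most $k$, and let $P_k$ be the orthogonal projection onto it. The map $h\mapsto(1-P_k)(uh)$ on $V_k$ has norm at most $1$ and vanishes on $\bar qV_{k-d}$. Its squared Hilbert-Schmidt norm is at most its rank, so
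$$
\sum_{|S_1|\leq k<|S_2|}|\hat u(S_1\triangle S_2)|^2\leq\dim V_k-\dim V_{k-d}.
$$
Sum over $0\leq k\leq n$. The right side totals at most $d2^n$. On the left, $|\hat u(S)|^2$ has coefficient $\sum_{S_1}(|S_1\triangle S|-|S_1|)_+=2^{n-1}\mu_{|S|}$. This proves \eqref{energyEqn}.

The left side of \eqref{energyEqn2} equals
$$
2\sqrt n\sum_S|\hat u(S)|^2\sum_{t\leq t_0}a_t\left(1-(1-2|S|/n)^t\right).
$$
When $|S|\leq n^{1/4}$ the inner sum is at most $2t_0n^{-3/4}$. Otherwise, by \eqref{sqrtEqn}, it is at most $\sqrt{2|S|/n}=(1+o(1))\sqrt{\pi/n}\,\mu_{|S|}$. Now apply \eqref{energyEqn}.
\end{proof}

We deduce that a polynomial is rarely small compared to many of its derivatives. This plays the role that strong anticoncentration plays in \cite{KaneGL}.

\begin{defn}
An index $i$ is \emph{$\eta$-active} for $g$ at $x$ if $|\Delta_ig(x)|>\eta|g(x)|$.
\end{defn}

\begin{lem}\label{thinLem}
Let $g$ be a degree-$d$ polynomial in $n$ variables and let $0<\gamma,\eta\leq1$. The probability that at least $\gamma n$ indices are $\eta$-active at $x$ is $O_d(\gamma^{-d-1}\eta^{-2d-2}n^{-1/2})$.
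\end{lem}
\begin{proof}
We may assume that $\gamma n\geq 2d$, since otherwise the bound is trivial. After adding a small constant we may also assume that $g$ has no zeros. Let
$$
u_i(x)=\frac{g(x)+\ii g(x^i)}{g(x)-\ii g(x^i)}.
$$
Then $|u_i(x)-u_i(y)|$ is twice the sine of the angle between the lines spanned by $(g(x),g(x^i))$ and $(g(y),g(y^i))$. By \eqref{energyEqn},
$$
\E_{x,j}|\Delta_ju_i(x)|^2=\frac4n\sum_S|S||\hat u_i(S)|^2=O(dn^{-1/2}).
$$
Choose distinct indices $i_0,\ldots,i_d$ at random. Let $Z$ be the sum of $|\Delta_{i_r}u_{i_s}(y)|$ over all $r\neq s$ and all $y$ in the subcube through $x$ spanned by these indices. Then $\E Z^2=O_d(n^{-1/2})$.

Regard the values of $g$ on this subcube as a tensor $G\in(\R^2)^{\otimes(d+1)}$. Let $v_s$ be the unit vector along $(g(x),g(x^{i_s}))$. Projecting the $s$th factor onto $v_s$ moves $G$ by at most $Z|G|$. Hence the sine of the angle between $G$ and $v=v_0\otimes\cdots\otimes v_d$ is at most $(d+1)Z$. Since $g$ has degree $d$, the tensor $G$ is orthogonal to the unit vector $e=((1,-1)/\sqrt2)^{\otimes(d+1)}$. Therefore $|\langle v,e\rangle|\leq(d+1)Z$.

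If every $i_s$ is $\eta$-active at $x$, then $|\langle v,e\rangle|\geq(\eta/5)^{d+1}$. By Markov's inequality this has probability $O_d(\eta^{-2d-2}n^{-1/2})$. On the other hand, given a point $x$ with at least $\gamma n$ active indices, every $i_s$ is active with probability at least $(\gamma/2)^{d+1}$.
\end{proof}

Letting $\gamma$ tend to zero slowly gives the following.

\begin{cor}\label{weakCor}
For each $\eta>0$ there are numbers $\epsilon_\eta(m)$, tending to $0$ as $m\to\infty$, such that for every degree-$d$ polynomial in $m$ variables, $\pr_{x,i}(i\text{ is $\eta$-active at }x)\leq\epsilon_\eta(m)$.
\end{cor}

\subsection{Sensitivity and Noise}

We next show that almost all sensitive edges touch a small set of vertices. We use the random blocks of \cite{Peres,DRST}. Given any map $\phi:[n]\to[s]$ and any $x'\in\{-1,1\}^n$, the function
\begin{equation}\label{blockEqn}
z\mapsto p(x'_1z_{\phi(1)},\ldots,x'_nz_{\phi(n)})
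\end{equation}
is a degree-$d$ polynomial in $s$ variables. If $\phi$ and $x'$ are uniformly random, then the argument of $p$ is uniform, and flipping $t$ distinct coordinates of $z$ applies noise of rate $t/s$ to it.

\begin{lem}\label{tailLem}
Let $f$ be a degree-$d$ PTF in $n$ variables and let $s\geq 2$ be a power of two. Let $H_s$ be the set of $x$ for which noise of rate $1/s$ changes $f(x)$ with probability at least $1/4$. Then
$$
\pr(x\in H_s)=O_d(s^{-1/2}),\qquad \pr_{x,i}\left(f(x)\neq f(x^i)\text{ and }x,x^i\notin H_s\right)=O_d(\sqrt s/n).
$$
\end{lem}
\begin{proof}
If $x\in H_s$, then with probability at least $1/8$ over $\phi$, at least $s/8$ of the blocks change $f(x)$ when flipped. Such blocks are $1$-active for \eqref{blockEqn}. The first bound now follows from Lemma \ref{thinLem}.

Let $F_s(x)=\E f(y)$, where $y$ is $x$ with noise of rate $1/s$. The $y_i$ are independent with variance at least $2/s$. Bessel's inequality for the centered and normalized $y_i$ therefore gives $\sum_i(\Delta_iF_s(x))^2\leq 2s$ for every $x$. Along a sensitive edge that avoids $H_s$ we have $|\Delta_iF_s|\geq1$, so each vertex lies on at most $2s$ such edges. Since $F_2$ is constant, every sensitive edge meets $H_2$. Hence a sensitive edge that avoids $H_s$ must meet $H_r$ and avoid $H_{2r}$ for some power of two $r<s$. The probability in question is thus at most $\frac2n\sum_r 4r\,\pr(x\in H_r)=O_d(\sqrt s/n)$.
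\end{proof}

\subsection{Polynomials in One Variable}

The next lemma combines Nuij's method of splitting multiple roots \cite{Nuij} with the easy direction of the Hermite-Biehler theorem. We write $\partial=d/dz$.

\begin{lem}\label{splitLem}
Let $1\leq k\leq d$ and let $c_0,\ldots,c_d$ be non-zero reals. The roots of
$$
R(z)=(1+\ii c_0\partial)(1+c_1\partial)\cdots(1+c_d\partial)z^k
$$
lie either all strictly above or all strictly below the real axis.
\end{lem}
\begin{proof}
Suppose that $P$ has only real roots, $l$ of them distinct, and let $c\neq 0$ be real. Then $P'/P$ takes the value $-1/c$ once between each two consecutive roots, and once more outside of them. So $P+cP'$ has $l$ new simple real roots, and each old root loses one from its multiplicity. It follows that $P=(1+c_1\partial)\cdots(1+c_d\partial)z^k$ has simple real roots $\theta_1,\ldots,\theta_k$. A root $z$ of $R=P+\ii c_0P'$ then satisfies $\sum_j(z-\theta_j)^{-1}=\ii/c_0$. Taking imaginary parts gives $c_0\,\mathrm{Im}\,z<0$.
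\end{proof}

We also need a lower bound to play against \eqref{energyEqn2}. Here and below, $0\cdot\infty=0$.

\begin{lem}\label{windLem}
Let $B_t$ be a sum of $t$ independent copies of a symmetric real random variable with second moment $\sigma^2\in(0,\infty]$. Let $\nu_0$ be a locally finite measure on $\R$ with a period $\ell>0$, and let $\rho=\nu_0([0,\ell))/\ell$. Let $R_L$ be monic complex polynomials of degree exactly $k$ that converge, as $L\to\infty$, to a polynomial $R$ as in Lemma \ref{splitLem}. Put $U_L=R_L/\bar R_L$ on $\R$. Then
$$
\liminf_{L\to\infty}\ \sum_{t\geq1}a_t\,\E\int\left|U_L\!\left(\frac{\lambda+B_t}L\right)-U_L\!\left(\frac\lambda L\right)\right|^2d\nu_0(\lambda)\geq 2\sqrt2\,\pi k\sigma\rho .
$$
\end{lem}
\begin{proof}
Let $U=R/\bar R$, $h=U-1$ and $h_L=U_L-1$. For large $L$ the functions $h_L,h_L',h_L''$ are uniformly $O(1/(1+|z|))$, and $h_L\to h$ in $L^2$. By Cauchy-Schwarz, $F_a(z)=|h_L(z+a)-h_L(z)|^2$ satisfies $\int|F_a'|=O(\min(a^2,1))$. Comparing the two measures one period at a time gives
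$$
\left|\int F_a(\lambda/L)\,d\nu_0(\lambda)-\rho L\int F_a(z)\,dz\right|\leq\rho\ell\int|F_a'| .
$$
Take $a=B_t/L$. By dominated convergence, replacing $\nu_0$ by $\rho$ times Lebesgue measure changes the sum in the lemma by $o(1)$. By Plancherel's theorem and \eqref{sqrtEqn}, the sum then becomes
$$
\frac\rho\pi\int|\hat h_L(\xi)|^2\,L\sqrt{1-\varphi(\xi/L)}\,d\xi,
$$
where $\varphi(\xi)=\E\cos(\xi B_1)$ and $\hat h(\xi)=\int h(z)e^{-\ii\xi z}dz$. Fatou's lemma gives $\liminf L^2(1-\varphi(\xi/L))\geq\sigma^2\xi^2/2$. Applying it again, along subsequences on which $\hat h_L\to\hat h$ almost everywhere, shows that the lower limit is at least $\frac{\rho\sigma}{\sqrt2\pi}\int|\xi||\hat h|^2$. Finally,
$$
\frac1{2\pi}\int|\xi||\hat h|^2\geq\left|\int\bar hh'\right|=\left|\int U'/U\right|=2\pi k,
$$
because the argument of $R$ changes by $\pm\pi k$ along the real line.
\end{proof}

\subsection{Passing to the Limit}\label{limitSec}

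The values of a polynomial near a point may lie on many different scales, and ultraproducts are a convenient way to keep track of them. Fix an infinite set of dimensions $n$ and a non-principal ultrafilter on it. Let $X$ and $I$ be the ultraproducts of the cubes $\{-1,1\}^n$ and of the index sets $[n]$. Ultraproducts of ordinary sets and functions are called \emph{internal}. A \emph{polynomial on $X$} is an ultraproduct of degree-$d$ polynomials, and it takes hyperreal values. For hyperreals, $a=O(b)$ means that $|a|\leq C|b|$ for some real $C$, and $a=o(b)$ means that $|a|\leq\eta|b|$ for every real $\eta>0$. The standard part of a finite hyperreal $a$ is $\st(a)$.

We use the following standard facts \cite{Loeb,Keisler}. See \cite{ES} for a combinatorial introduction.
\begin{itemize}
\item (Loeb) The ultralimit of uniform measure on internal subsets of $I^t$ extends to a complete probability measure. The ultralimit of $\sqrt n$ times uniform measure on internal subsets of $X\times I^t$, for $t\geq0$, extends by Carath\'eodory's construction to a complete measure, which we call $\nu$. Standard parts of internal functions are measurable. If $F$ is internal, bounded and non-negative, the integral of $\st(F)$ over a $\sigma$-finite set is at most the ultralimit of $\sqrt n\,\E F$.
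\item (Keisler's Fubini theorem) A non-negative measurable function on $I^t$, or on $Y\times I^t$ with $Y\subseteq X$ $\sigma$-finite, may be integrated one variable at a time, in any order.
\end{itemize}

The measure $\nu$ is preserved by permuting the indices $i_1,\ldots,i_t$, and by replacing $x$ with $x^{i_s}$. Almost every tuple has distinct entries. Up to null sets, the sets and functions below are obtained from internal ones by taking standard parts, by countable operations and by integrating out indices, so they are measurable.

\section{Overview of our Technique}\label{overviewSec}

\subsection{A Model Case}

This subsection is motivation only. Suppose that $p=Q(\lambda)$, where $\lambda=x_1+\cdots+x_n$ and $Q$ is a fixed polynomial of degree $k$. Then $\as(f)\leq k\mu_n$. We would like to see that $k\leq d$ using only the behavior of $p$ near its zero set. Consider
$$
u=\left(\frac{\lambda+\ii L}{\lambda-\ii L}\right)^k,\qquad 1\ll L\ll\sqrt n .
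$$
The calculation in Lemma \ref{windLem} shows that the region $|\lambda|=O(L)$ alone contributes about $2k$ to the left side of \eqref{energyEqn}. So if a function that winds in this way can be manufactured from $p$ without raising the degree, then \eqref{energyEqn} yields $k\leq d$ with no loss. Lemma \ref{splitLem} manufactures one from differences of $p$. Moreover, if the zero set has several far apart pieces, their contributions to \eqref{energyEqn} add.

The difficulty is to show that every polynomial looks like the model near almost all of its sensitive edges. The form $\lambda$ will come from a suitable derivative of $p$. By Lemma \ref{thinLem}, the region where $\lambda$ is bounded has finite $\nu$-measure. Moves that barely change $\lambda$ fill this region with large cubes, and Corollary \ref{weakCor}, applied on those cubes, shows that such moves barely change $p$.

\subsection{Walls}

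Both of our theorems will follow from one proposition. Let $\kappa_t$ be the supremum of $\E|\xi_1+\cdots+\xi_t|$ over independent, identically distributed, symmetric $\xi_j$ of variance one. Note that $\kappa_1=1$.

\begin{prop}\label{mainProp}
Fix $d,t\geq1$. Uniformly over degree-$d$ PTFs $f$ in $n$ variables,
$$
\sqrt n\ \pr_{x,\,T\in[n]^t}\left(f(x)\neq f(x^T)\right)\leq\kappa_t\,d\sqrt{2/\pi}+o(1).
$$
\end{prop}

We prove this in the limit of Section \ref{limitSec}, using the following notion.

\begin{defn}
A \emph{wall} is a measurable set $W\subseteq X$ together with measurable functions $\lambda:W\to\R$ and $b:W\times I\to\R$ such that:
\begin{enumerate}
\item[(W1)] For almost every $(x,i,j)\in W\times I^2$ we have $x^j\in W$ and
$$
\lambda(x^j)=\lambda(x)+b(x,j),\qquad b(x^j,j)=-b(x,j),\qquad b(x^j,i)=b(x,i).
$$
\item[(W2)] The law $\D_x$ of $b(x,i)$, for random $i$, is not concentrated at $0$.
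\item[(W3)] For some constant $C$, the sets $W_K=\{x\in W:|\lambda(x)|\leq K\}$ satisfy $\nu(W_K)\leq CK^{2d+2}$ for all $K\geq1$.
\end{enumerate}
\end{defn}

Write $b(x,T)$ for the sum of $b(x,i)$ over the entries of $T$. Iterating (W1) gives $\lambda(x^T)=\lambda(x)+b(x,T)$ almost everywhere. Call a set or function \emph{invariant} if it is unchanged by $x\mapsto x^j$ for almost every $(x,j)$. Since flips are measure-preserving involutions, a wall is invariant. The function $x\mapsto\D_x$ is invariant, and an invariant subset of a wall is a wall.

The next definition describes ways of choosing a random move that are not disturbed by making such moves.

\begin{defn}
A \emph{kernel} is a measurable function $w:X\times I^t\to[0,\infty)$, vanishing for $x$ outside a $\sigma$-finite set, such that $\E_Tw(x,T)\in\{0,1\}$ and such that
$$
w(x^T,T)=w(x,T),\qquad w(x^T,T')=w(x,T')
$$
for almost every $(x,T,T')$ with $w(x,T)>0$.
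\end{defn}

For a kernel $w$, let $\nu_{w,m}$ be the measure on tuples $(x,T_1,\ldots,T_m)$ with density $\prod_sw(x,T_s)$. It is preserved by each map $x\mapsto x^{T_s}$. On a wall, the two identities hold whenever $w$ depends only on $\D_x$ and the vector $(b(x,i))_{i\in T}$, and is an even function of that vector.

\begin{lem}\label{tangentLem}
Let $w$ be a kernel, $g$ a polynomial on $X$, and $Y,Y'\subseteq X$ measurable. Suppose that for $\nu_{w,m}$-almost every tuple with $x\in Y$, all $2^m$ points obtained from $x$ by flipping some of $T_1,\ldots,T_m$ lie in $Y'$. Then for every $\eta>0$,
$$
\int_Y\E_T\left[w(x,T)\,\mathbf 1\{|\Delta_Tg(x)|>\eta|g(x)|\}\right]d\nu(x)\leq\epsilon_\eta(m)\,\nu(Y').
$$
\end{lem}
\begin{proof}
On these $2^m$ points, $g$ is a degree-$d$ polynomial in $m$ variables with hyperreal coefficients. Corollary \ref{weakCor} applies to it, since it applies in each factor of the ultraproduct. The left side is the $\nu_{w,m}$-integral of $\mathbf 1_Y(x)$ times the fraction of these $m$ variables that are $\eta$-active at $x$. By invariance we may average this integrand over the $2^m$ points. The average is at most $\epsilon_\eta(m)$. It vanishes unless one of the points is in $Y$, in which case $x\in Y'$.
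\end{proof}

\section{Proof of the Main Theorem}\label{mainSec}

Throughout this section $p$ is a polynomial on $X$ without zeros and $f=\sgn(p)$. Section \ref{structSec} describes $p$ on a wall, and Section \ref{countSec} bounds the sensitivity carried by any family of walls. Section \ref{redSec} shows that walls carry all of the sensitivity, and Section \ref{finalSec} draws the conclusions.

\subsection{Polynomials on a Wall}\label{structSec}

Fix a wall $W$.

\begin{lem}\label{symLem}
For almost every $x\in W$, the law $\D_x$ is symmetric.
\end{lem}
\begin{proof}
Let $J$ be a bounded interval not containing $0$, let $\epsilon>0$, and let $W'$ be the invariant set on which $\D_x(J)>\frac{1+\epsilon}2\D_x(J\cup-J)$. Let $w$ be the kernel on $W'$ that picks one index conditioned on $b\in J\cup-J$. The event that $x\in W_K$ and all $m$ values of $b$ lie in $J$ has $\nu_{w,m}$-measure at least $(\frac{1+\epsilon}2)^m\nu(W'\cap W_K)$. Its $2^m$ images under flips are disjoint, have the same measure, and satisfy $|\lambda|\leq K+O_J(m)$. By (W3), $(1+\epsilon)^m\nu(W'\cap W_K)$ is bounded by a polynomial in $m$. So $W'$ is null. Now let $\epsilon$ and the endpoints of $J$ range over the rationals.
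\end{proof}

\begin{lem}\label{zeroMoveLem}
For almost every $(x,T)\in W\times I^t$ with $b(x,T)=0$, we have $p(x^T)=(1+o(1))p(x)$.
\end{lem}
\begin{proof}
Let $w$ pick $T$ conditioned on $b(x,T)=0$, wherever this event has positive probability. Apply Lemma \ref{tangentLem} with $Y=Y'=W_K$ and let $m\to\infty$. Both $K$ and $\eta$ are arbitrary.
\end{proof}

We now come to the structure theorem.

\begin{prop}\label{structProp}
For almost every $x\in W$ there are a monic real polynomial $Q_x$ of degree at most $d$ and a hyperreal $N_x\neq0$ such that, for every $t\geq0$ and almost every $T\in I^t$,
\begin{equation}\label{structEqn}
p(x^T)=N_x\left(Q_x(\lambda(x^T))+o(1)\right).
\end{equation}
Both $Q_x$ and $\sgn(N_x)$ are measurable and invariant.
\end{prop}

The idea is that indices with nearly equal values of $b$ are interchangeable. Using many such copies of $M$ given indices, we turn $p$ into a stationary random polynomial on $\Z^M$. We then apply the recurrence argument familiar from proofs of the Borel density theorem \cite{Furst,Dani}.

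\begin{proof}
\emph{Step 1: sampling copies.} Fix $M\geq d$. For $0<\delta<1$, partition $(0,\infty)$ into intervals of length $\delta$. Given $x\in W$, choose intervals $J_1,\ldots,J_M$ independently, giving $J$ the probability $\D_x(J)/\D_x((0,\infty))$. This makes sense by (W2) and Lemma \ref{symLem}. Then choose an array of independent indices $i_{s,r}$, for $1\leq s\leq M$ and $1\leq r\leq d+1$, with $i_{s,r}$ conditioned on $b(x,i_{s,r})\in J_s$. Integrating over $x$ gives a measure $\nu^\delta$. For a set $S$ of positions in the array, let $x^S$ be the result of flipping the indices in those positions. We use two properties.
\begin{enumerate}
\item[(A)] Given $x$, each column consists of $M$ independent indices conditioned on $b>0$, whatever the value of $\delta$.
\item[(B)] The map $x\mapsto x^S$ takes $\nu^\delta$ to the measure defined in the same way, except that the indices in $S$ are conditioned on $b\in-J_s$.
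\end{enumerate}
Property (B) follows from (W1) and the equality $\D_x(J)=\D_x(-J)$.

Suppose that $S$ and $S'$ have the same number of positions in each row. We claim that for all $K$ and $\eta>0$,
\begin{equation}\label{swapEqn}
\lim_{\delta\to0}\ \nu^\delta\left(x\in W_K\text{ and }|p(x^{S'})/p(x^S)-1|>\eta\right)=0 .
\end{equation}
It is enough to treat the case in which $S'$ comes from $S$ by exchanging one position for another in the same row. Then $x^{S'}=y^T$, where $y=x^S$ and $T$ is the pair of exchanged indices. Let $w$ be the kernel that picks an interval $J$ as above, and then a pair whose values of $b$ are conditioned to lie in $(-J)\times J$ or in $J\times(-J)$, each with probability $1/2$. By (B), the law of $(y,T)$ is at most $2\nu_{w,1}$. A move chosen by $w$ changes $\lambda$ by at most $\delta$. So by Lemma \ref{tangentLem}, the part of the event in \eqref{swapEqn} where $y\in W_{K'}$ has measure at most $2\epsilon_\eta(\lfloor1/\delta\rfloor)\nu(W_{K'+1})$, which tends to zero. By (A), the measure of the remaining part tends to zero as $K'\to\infty$, uniformly in $\delta$. This proves \eqref{swapEqn}.

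\emph{Step 2: a stationary polynomial.} For $q$ in the box $B=\{0,\ldots,d+1\}^M$, let $F(q)=p(x^S)$, where $S$ consists of the first $q_s$ positions of each row $s$. For a sub-box $C\subseteq B$, define a point $[F|_C]$ of real projective space by dividing $F|_C$ by its largest absolute value and taking standard parts. Let $\beta_s=b(x,i_{s,1})>0$. Consider the law under $\nu^\delta$ of
$$
\left(\lambda(x),\ \beta,\ ([F|_C])_{C\subseteq B}\right).
$$
The marginal of $(\lambda,\beta)$ does not depend on $\delta$ and is finite on $|\lambda|\leq K$. The other coordinates lie in a compact space. So along some sequence $\delta\to0$ these laws converge weakly, on each bounded range of $\lambda$, to a measure $\mm$.

The average of $p(x^S)$ over all $S$ with row counts $q$ is a degree-$d$ polynomial in $q$, by Minsky-Papert symmetrization \cite{MP}. Hence \eqref{swapEqn} shows that, $\mm$-almost everywhere, the coordinate indexed by $B$ is the class $[P]$ of a non-zero degree-$d$ polynomial $P$ on $\R^M$. The condition that the $B$-coordinate restricts on $C$ to a multiple, possibly zero, of the $C$-coordinate is closed, so it persists in the limit. Thus the $C$-coordinate is $[P|_C]$ whenever $P|_C\neq0$. This is always so for $C_0=\{0,\ldots,d\}^M$ and its translates $C_0+e_s$, and each of these restrictions determines $P$.

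Now flip $i_{s,1}$, discard it, and shift the rest of row $s$ one place to the left. By (B), under $\nu^\delta$ the triple $(\lambda+\beta_s,\beta',[F(\cdot+e_s)|_{C_0}])$ has the same law as $(\lambda,\beta,[F|_{C_0}])$. Here $\beta'$ is $\beta$ with $\beta_s$ replaced by $b(x,i_{s,2})$, so $|\beta'-\beta|\leq\delta$. Letting $\delta\to0$, we find that the law of $(\lambda,\beta,[P])$ under $\mm$ is preserved by the maps
$$
\Theta_q(\lambda,\beta,[P])=\left(\lambda+\beta\cdot q,\ \beta,\ [P(\cdot+q)]\right),\qquad q\in\Z^M .
$$

\emph{Step 3: recurrence.} Restrict this law to a bounded set of $\beta$, and average its images under $\Theta_q$ over $q\in[0,1]^M$. The resulting measure $\mm'$ is preserved by $\Theta_q$ for all $q\in\R^M$, and it is finite on $|\lambda|\leq K$. Fix $r\neq s$ and let $v=v(\beta)=\beta_re_s-\beta_se_r$. Since every $\Theta_q$ fixes $\beta$, the map $\Theta_{v(\beta)}$ preserves $\mm'$, as one sees by approximating $v$ by step functions. It also fixes $\lambda$. By the Poincar\'e recurrence theorem, $[P]$ is almost surely a limit point of the sequence $[P(\cdot+lv)]$, $l=1,2,\ldots$. By Taylor's formula this sequence converges to $[(v\cdot\nabla)^jP]$, where $j$ is the largest integer for which this derivative is non-zero. Comparing degrees gives $j=0$, that is, $v\cdot\nabla P=0$.

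These vectors $v$ span the orthogonal complement of $\beta$. Therefore $P(q)=Q(\lambda+\beta\cdot q)$ for some non-zero degree-$d$ polynomial $Q$. This property is unaffected by $\Theta_q$, so it holds $\mm$-almost everywhere. The form $\beta\cdot q$ takes at least $M+1>d$ values on $C_1=\{0,1\}^M$, so $P|_{C_1}\neq0$. By (A), the law of $(\lambda,\beta,[F|_{C_1}])$ does not depend on $\delta$, and so it equals its limit. We conclude that for almost every $(x,i_1,\ldots,i_M)$ with all $b(x,i_s)>0$, there are a monic $Q$ and a hyperreal $N\neq0$ with
\begin{equation}\label{cubeEqn}
p(y)=N\left(Q(\lambda(y))+o(1)\right)\quad\text{for all $y$ in the subcube through $x$ spanned by the $i_s$.}
\end{equation}

\emph{Step 4: removing the dependence on the sample.} Statement \eqref{cubeEqn} is unaffected by flipping an $i_s$, so it holds when the $b(x,i_s)$ are non-zero of any signs. By Lemma \ref{zeroMoveLem} we may also adjoin indices with $b=0$. Hence it holds for almost every tuple that contains at least $d$ indices with $b\neq0$. On the subcube spanned by any $d$ such indices, $\lambda$ takes at least $d+1$ values. That subcube therefore determines $Q$, and determines $N$ up to a factor of $1+o(1)$.

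For almost every $x$, fix a typical $d$-tuple of this kind and let $Q_x,N_x$ be the pair that it determines. Adjoining $T$ to the tuple gives \eqref{structEqn}. Almost every other such $d$-tuple gives the same $Q$ and the same sign of $N$, which proves measurability. Finally, \eqref{structEqn} shows that the same pair works at almost every $x^j$, which proves invariance.
\end{proof}

\subsection{Counting Sign Changes}\label{countSec}

On a wall $W$, let $\omega(x)=(\D_x,Q_x)$. This is an invariant function with values in a standard Borel space. Write $k(\omega)$ for the degree of $Q$ and $\sigma(\omega)^2\in(0,\infty]$ for the second moment of $\D$. By (W3) the measure $e^{-|\lambda|}\nu$ is finite on $W$. We may therefore disintegrate the law of $(\lambda,\omega)$ under $\nu$ as $d\nu_\omega(\lambda)\,d\tau(\omega)$, with $\tau$ finite and each $\nu_\omega$ locally finite.

By (W1), the triples $(\lambda,\omega,b)$ and $(\lambda+b,\omega,-b)$ have the same law on $W\times I$. By Lemma \ref{symLem}, so do $(\lambda,\omega,b)$ and $(\lambda,\omega,-b)$. Thus for almost every $\omega$, the measure $\nu_\omega$ is invariant under translation by $\D$-almost every $b$. In particular it is periodic. Let $\rho(\omega)$ be its mass per unit length, and define
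$$
\mathrm{Area}(W)=\int k(\omega)\,\sigma(\omega)\,\rho(\omega)\,d\tau(\omega).
$$
The next two lemmas bound the sensitivity by the area, and the area by the degree.

\begin{lem}\label{countLem}
For every wall $W$ and every $t\geq1$,
$$
\nu\left\{(x,T)\in W\times I^t:f(x)\neq f(x^T)\right\}\leq\kappa_t\,\mathrm{Area}(W).
$$
\end{lem}
\begin{proof}
After splitting $W$ according to the value of $\omega$, we may assume that the roots of $Q_x$ are uniformly bounded. Let $V_0(x)$ be the number of real roots of $Q_x$ strictly below $\lambda(x)$, with multiplicity. Define $e(x)\in\{0,1\}$ by
$$
f(x)=\sgn(N_x)(-1)^{k+V_0(x)+e(x)} .
$$
By \eqref{structEqn}, $e(x)=0$ unless $\lambda(x)$ is a root of $Q_x$. So $e$ is integrable, and $V=V_0+e$ lies between the number of roots less than $\lambda$ and the number of roots at most $\lambda$.

Let $\chi(x,T)\in\{-1,0,1\}$ be the sign of $b(x,T)$. Almost everywhere,
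$$
\mathbf 1\{f(x)\neq f(x^T)\}\leq\chi(x,T)\left(V(x^T)-V(x)\right).
$$
Indeed, when $\chi\neq0$ the right side is a non-negative integer that is odd if $f$ changes, and when $\chi=0$ the left side vanishes by Lemma \ref{zeroMoveLem}. The term $\chi(x,T)e(x)$ integrates to zero by Lemma \ref{symLem}. So does $\chi(x,T)e(x^T)$, after the substitution $x\mapsto x^T$.

It remains to integrate $\chi\,\Delta_TV_0$. Given $\omega$ and $b(x,T)$, each real root contributes the $\nu_\omega$-measure of a half-open interval of length $|b(x,T)|$. As $\nu_\omega$ is invariant under translation by $b(x,T)$, this measure is $\rho|b(x,T)|$. There are at most $k$ real roots, and $\E_T|b(x,T)|\leq\kappa_t\sigma$.
\end{proof}

\begin{lem}\label{areaLem}
Any countable family of disjoint walls satisfies $\sum_W\mathrm{Area}(W)\leq d\sqrt{2/\pi}$.
\end{lem}
\begin{proof}
Fix positive integers $r$ and $L$. For $T_0,\ldots,T_d\in I^r$, consider the complex degree-$d$ polynomial
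$$
q=(1+\ii L\Delta_{T_0})(1+L\Delta_{T_1})\cdots(1+L\Delta_{T_d})p+\zeta .
$$
Here the constant $\zeta$ is chosen in each dimension so that $|\zeta|\leq\min|p|/n$ and $q$ has no zeros. Let $u=q/\bar q$. Apply \eqref{energyEqn2}, average over the $T_s$, and let $t_0\to\infty$. This gives
\begin{equation}\label{upperEqn}
\sum_W\sum_{t\geq1}a_t\int_W\E_{T_0,\ldots,T_d}\,\E_{T\in I^t}\ \st\,|\Delta_Tu(x)|^2\,d\nu(x)\leq4\sqrt\pi\,d .
\end{equation}

We evaluate $u$ on a wall. Let $c_s=b(x,T_s)$, and write $\nabla_cQ(\lambda)=Q(\lambda+c)-Q(\lambda)$. Define the monic polynomial $R_L$, which depends only on $L$, $\omega$ and the $c_s$, by
$$
L^kR_L(\lambda/L)=(1+\ii L\nabla_{c_0})(1+L\nabla_{c_1})\cdots(1+L\nabla_{c_d})Q_x(\lambda).
$$
Since $\zeta=o(N_x)$, Proposition \ref{structProp} shows that almost everywhere, both for $y=x$ and for $y=x^T$,
$$
q(y)=N_x\left(L^kR_L(\lambda(y)/L)+o(1)\right).
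$$
When $R_L$ has no real roots it follows that $\st(u(y))=U_L(\lambda(y)/L)$, where $U_L=R_L/\bar R_L$.

Given $x$, the numbers $c_0,\ldots,c_d$ and $b(x,T)$ are independent sums of samples from $\D_x$. In particular, given $\omega$, their law does not depend on $\lambda$. Fix $\omega$ with $k\geq1$, and fix non-zero values of the $c_s$. As $L\to\infty$ we have $L^{-k}Q(Lz)\to z^k$, and in the variable $z=\lambda/L$ the operator $L\nabla_c$ converges to $c\partial$. So $R_L$ converges to the polynomial $R$ of Lemma \ref{splitLem}, and Lemma \ref{windLem} applies with $\nu_0=\nu_\omega$. By Fatou's lemma, \eqref{upperEqn} yields
$$
\sum_W\int\pr(c_0\cdots c_d\neq0\mid\omega)\ 2\sqrt2\,\pi k\sigma\rho\,d\tau(\omega)\leq4\sqrt\pi\,d .
$$
Each $c_s$ is the position at time $r$ of a symmetric random walk whose steps are not identically zero, so the probability here tends to $1$ as $r\to\infty$. One more application of Fatou's lemma completes the proof.
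\end{proof}

\subsection{Reducing to Walls}\label{redSec}

Our walls will come from polynomials whose first derivatives are locally constant.

\begin{defn}
A polynomial $g$ on $X$ is \emph{linear at $x$} if for every $t$ and almost every $(i,T)\in I\times I^t$,
$$
\Delta_ig(x^T)=(1+o(1))\Delta_ig(x).
$$
Let $Z(g)$ be the set of $x$ at which $g$ is linear and, for some real $\eta>0$, the $\eta$-active indices have positive measure.
\end{defn}

The set $Z(g)$ is $\sigma$-finite by Lemma \ref{thinLem}. If $g$ is linear at $x$, then it is linear at almost every $x^j$.

\begin{lem}\label{makeWallLem}
Up to a null set, $Z(g)$ is a countable union of walls.
\end{lem}
\begin{proof}
Call $x$ \emph{simple} if $g$ is linear at $x$ and there is a hyperreal $\Lambda>0$ such that $g(x)=O(\Lambda)$, $\Delta_ig(x)=O(\Lambda)$ for almost every $i$, and $\Delta_ig(x)$ fails to be $o(\Lambda)$ with positive probability. Simple points lie in $Z(g)$. We first show that almost every point of $Z(g)$ is simple.

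Fix a rational $\gamma>0$. Say that a hyperreal $a$ is \emph{small at $x$} if
$$
\pr_j\left(\Delta_jg(x)\neq0\text{ and }a=o(\Delta_jg(x))\right)\geq\gamma .
$$
If $a$ is small then so is any number that is $O(a)$. In particular, a sum of two small numbers is small. Let $I_x$ be the set of $i$ for which $\Delta_ig(x)$ is small at $x$. Let $Y$ be the set of $x$ at which $g$ is linear, $g(x)$ is small, and $I_x$ has positive measure. Then $\nu(Y)<\infty$ by Lemma \ref{thinLem}.

For $x\in Y$ and almost every $i\in I_x$, linearity shows that the same numbers are small at $x$ and at $x^i$, and that $I_{x^i}$ and $I_x$ differ by a null set. Hence $x^i\in Y$ and $i\in I_{x^i}$. So choosing $i$ conditioned on $I_x$ defines a kernel on $Y$. Lemma \ref{tangentLem}, with $Y'=Y$ and $m\to\infty$, gives
\begin{equation}\label{smallEqn}
\Delta_ig(x)=o(g(x))\quad\text{for almost every $x\in Y$ and almost every $i\in I_x$.}
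\end{equation}

Now let $x\in Z(g)$. Take a rational $\eta>0$ for which the $\eta$-active indices have positive measure, and let $\Lambda$ be the median of $|\Delta_ig(x)|$ over these indices. Then $\Lambda>\eta|g(x)|$, and $|\Delta_ig(x)|\geq\Lambda$ with positive probability. Suppose that with positive probability $\Delta_ig(x)$ is not $O(\Lambda)$. Then $\Lambda$ is small at $x$ for some rational $\gamma$. So $I_x$ contains at least half of the $\eta$-active indices, and $x\in Y$. By \eqref{smallEqn} this happens only for a null set of $x$. Thus almost every point of $Z(g)$ is simple, with a measurable choice of $\Lambda$.

At a simple point put
$$
\lambda(x)=\st(g(x)/\Lambda),\qquad b(x,i)=\st(\Delta_ig(x)/\Lambda),
$$
after multiplying $\Lambda$ by the unique positive real that makes $\E_i[e^{-|b|}\mid b\neq0]=1/2$. With this normalization $\lambda$ and $b$ do not depend on the original choice of $\Lambda$. By linearity, almost every $x^j$ is simple with the same $\Lambda$. This gives (W1), and (W2) is immediate.

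Finally, the simple points are covered by the invariant sets on which $\pr_i(|b|>\gamma)>\gamma$, for rational $0<\gamma<1$. At a point of such a set with $|\lambda|\leq K$, where $K\geq 1$, more than a $\gamma$ fraction of the indices are $\gamma/(2K)$-active. So (W3) follows from Lemma \ref{thinLem}.
\end{proof}

\begin{prop}\label{coverProp}
There is a countable family of disjoint walls, with union $\mathcal W$, such that for every $t$ the set of $(x,T)\in X\times I^t$ with $f(x)\neq f(x^T)$ and $x\notin\mathcal W$ is null.
\end{prop}
\begin{proof}
For each positive integer $l$, let $H^{(l)}$ be the ultraproduct of the sets $H_s$ of Lemma \ref{tailLem}, where $s$ is the power of two in $(n/(2l),n/l]$. Then $\nu(H^{(l)})<\infty$, and the sensitive edges $(x,i)$ that avoid $H^{(l)}$ have measure $O_d(l^{-1/2})$. So almost every sensitive edge meets the $\sigma$-finite set $H=\bigcup_lH^{(l)}$.

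Fix $x\in H$. Noise of rate $1/s$ flips at most $16l$ coordinates with probability at least $7/8$. Hence for some finite $t$ we have $f(x^T)\neq f(x)$ with positive probability over $T\in I^t$. Write $c(i_1,\ldots,i_r)=\Delta_{i_1}\cdots\Delta_{i_r}p(x)$, so that $p(x^T)$ is the sum of $c$ over all subtuples of $T$. Consider the integers $r\geq1$ for which, with positive probability,
$$
c(i_1,\ldots,i_r)\ \text{ is not }\ o(c(i_1,\ldots,i_{r-1})).
$$
Such an $r$ exists, since otherwise $p(x^T)=(1+o(1))p(x)$ almost surely. No such $r$ exceeds $d$. Take the largest one, and let $g=\Delta_{i_1}\cdots\Delta_{i_{r-1}}p$. By maximality, in the expansion of $\Delta_ig(x^T)-\Delta_ig(x)$ every term is almost surely $o(\Delta_ig(x))$. Thus $g$ is linear at $x$ for almost every choice of $i_1,\ldots,i_{r-1}$. By the choice of $r$, we have $x\in Z(g)$ for a set of choices of positive measure.

By Fubini's theorem, every subset of $H$ of positive measure therefore meets some $Z(g)$ in positive measure. As $H$ is $\sigma$-finite, countably many of the sets $Z(g)$ cover it up to a null set. By Lemma \ref{makeWallLem}, so do countably many walls. Walls are invariant, so we may make them disjoint by removing from each the earlier ones.

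If $f(x)\neq f(x^T)$, then some edge on the path from $x$ to $x^T$ is sensitive. Outside a null set this edge meets $\mathcal W$, and then $x\in\mathcal W$ by invariance.
\end{proof}

\subsection{Putting it Together}\label{finalSec}

\begin{proof}[Proof of Proposition \ref{mainProp}]
Suppose that the bound fails by some fixed $\epsilon>0$ for one PTF in each of infinitely many dimensions. Form the ultraproduct over these dimensions. The internal set $\{(x,T):f(x)\neq f(x^T)\}$ then has $\nu$-measure at least $\kappa_td\sqrt{2/\pi}+\epsilon$. But by Proposition \ref{coverProp} and Lemmas \ref{countLem} and \ref{areaLem}, its measure is at most
$$
\kappa_t\sum_W\mathrm{Area}(W)\leq\kappa_t\,d\sqrt{2/\pi},
$$
which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainThm} and Corollary \ref{zeroCor}]
The upper bound is the case $t=1$ of Proposition \ref{mainProp}. For the lower bound, the function of Gotsman and Linial has average sensitivity $n2^{1-n}\sum_j\binom{n-1}j$, where $j$ runs over $d$ integers nearest to $(n-1)/2$. This is $(1+o(1))d\sqrt{2n/\pi}$. The corollary follows on applying the theorem to $p^2-\epsilon$ for small $\epsilon>0$.
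\end{proof}

\begin{proof}[Proof of Theorem \ref{nsThm}]
Fix $t$ and let $s=\lfloor t/\delta\rfloor$. Noise sensitivity is non-decreasing in the noise rate on $[0,1/2]$, so $\ns_\delta(f)\leq\ns_{t/s}(f)$ for small $\delta$. Apply Proposition \ref{mainProp} to the polynomials \eqref{blockEqn} in $s$ variables. A random $t$-tuple has distinct entries with probability $1-O_t(1/s)$, so uniformly in $f$,
$$
\ns_\delta(f)\leq\left(\frac{\kappa_t}{\sqrt t}\,d\sqrt{2/\pi}+o(1)\right)\sqrt\delta\qquad(\delta\to0).
$$

The characteristic function $\varphi$ of a symmetric variable of variance one satisfies $\varphi(y)\geq1-y^2/2$. Moreover, $\E|\xi_1+\cdots+\xi_t|=\frac2\pi\int_0^\infty(1-\varphi(y)^t)y^{-2}dy$. Hence, as $t\to\infty$ through even integers, dominated convergence gives
$$
\frac{\kappa_t}{\sqrt t}\leq\frac2\pi\int_0^\infty\frac{1-(1-y^2/(2t))_+^t}{y^2}\,dy\ \longrightarrow\ \frac2\pi\int_0^\infty\frac{1-e^{-y^2/2}}{y^2}\,dy=\sqrt{2/\pi}.
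$$
This proves the upper bound.

For the lower bound, take the product of $d$ majorities on disjoint sets of variables. As the sets grow, the noise sensitivity of each factor tends to $\alpha=\arccos(1-2\delta)/\pi$. That of the product tends to $(1-(1-2\alpha)^d)/2=(2/\pi+o(1))d\sqrt\delta$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{uniformProp}]
We use the following statement, proved in \cite[Sections 4 and 5]{OpenAI}. For every degree-$d$ PTF $f$ in $n\geq d$ variables there are jointly distributed random variables $R$ and $S$, each with law $\mathrm{Bin}(n,1/2)$, such that $R+S\geq n-d$ always and
$$
\as(f)\leq2\,\E(R+S-n)^2 .
$$
Let $U=R-(n-d)/2$ and $V=S-(n-d)/2$. Since $U+V\geq0$, we have $(U+V)^2\leq2U|U|+2V|V|$. The variable $R-n/2$ is symmetric and has mean absolute value $\mu_n/2$, so
$$
\E[V|V|]=\E[U|U|]=2\int_0^{d/2}\E|R-n/2+y|\,dy\leq\frac{d\mu_n}2+\frac{d^2}4 .
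$$
Therefore $\E(R+S-n)^2=\E(U+V)^2-d^2\leq2d\mu_n$.
\end{proof}

\section{Concluding Remarks}

We have proved Conjecture \ref{mainConj} up to a factor of $1+o(1)$ for fixed $d$, and up to a factor of $4$ for all $d$. The exact inequality remains open. For $d=2$ and even $n$ it would be tight, and it would settle the last case of the original Gotsman-Linial conjecture left open in \cite{Chapman}. Our limit discards every set of edges that contributes $o(\sqrt n)$ to the average sensitivity, such as the places where two walls cross, so it cannot reach this precision.

By diagonalization, Theorem \ref{mainThm} continues to hold when $d$ tends to infinity sufficiently slowly with $n$. We expect it to hold whenever $d=o(\sqrt n)$. Inequality \eqref{energyEqn} is already uniform in the degree, but Lemma \ref{thinLem}, the construction of walls and Proposition \ref{structProp} are not. An extension would need versions of these in which the local degree $k$, and with it the thickness of a wall, is allowed to grow.

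\begin{thebibliography}{99}

\bibitem{Chapman} B. Chapman, \emph{The Gotsman-Linial conjecture is false}, Proc. 29th ACM-SIAM Symposium on Discrete Algorithms (2018), 692--699; arXiv:2108.02288.

\bibitem{Dani} S. G. Dani, \emph{A simple proof of Borel's density theorem}, Math. Z. 174 (1980), 81--94.

\bibitem{DRST} I. Diakonikolas, P. Raghavendra, R. A. Servedio and L.-Y. Tan, \emph{Average sensitivity and noise sensitivity of polynomial threshold functions}, SIAM J. Comput. 43 (2014), 231--253.

\bibitem{ES} G. Elek and B. Szegedy, \emph{A measure-theoretic approach to the theory of dense hypergraphs}, Adv. Math. 231 (2012), 1731--1772.

\bibitem{Furst} H. Furstenberg, \emph{A note on Borel's density theorem}, Proc. Amer. Math. Soc. 55 (1976), 209--212.

\bibitem{GL} C. Gotsman and N. Linial, \emph{Spectral properties of threshold functions}, Combinatorica 14 (1994), 35--50.

\bibitem{Greb} A. Grebennikov, \emph{Optimal bound for the polynomial Littlewood-Offord problem}, arXiv:2610.08708 (2026).

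\bibitem{HKM} P. Harsha, A. Klivans and R. Meka, \emph{Bounding the sensitivity of polynomial threshold functions}, Theory of Computing 10 (2014), 1--26.

\bibitem{KaneG} D. M. Kane, \emph{The Gaussian surface area and noise sensitivity of degree-$d$ polynomial threshold functions}, Comput. Complexity 20 (2011), 389--412.

\bibitem{KaneDD} D. M. Kane, \emph{A structure theorem for poorly anticoncentrated Gaussian chaoses and applications to the study of polynomial threshold functions}, arXiv:1204.0543 (2012).

\bibitem{KaneGL} D. M. Kane, \emph{The correct exponent for the Gotsman-Linial conjecture}, Comput. Complexity 23 (2014), 151--175; arXiv:1210.1283.

\bibitem{Keisler} H. J. Keisler, \emph{An infinitesimal approach to stochastic analysis}, Mem. Amer. Math. Soc. 48 (1984), no. 297.

\bibitem{KMW} H. W. Kim, C. Maldonado and J. Wellens, \emph{On graphs and the Gotsman-Linial conjecture for $d=2$}, arXiv:1709.06650 (2017).

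\bibitem{Loeb} P. A. Loeb, \emph{Conversion from nonstandard to standard measure spaces and applications in probability theory}, Trans. Amer. Math. Soc. 211 (1975), 113--122.

\bibitem{MP} M. Minsky and S. Papert, \emph{Perceptrons}, MIT Press, 1969.

\bibitem{Nuij} W. Nuij, \emph{A note on hyperbolic polynomials}, Math. Scand. 23 (1968), 69--72.

\bibitem{OD} R. O'Donnell, \emph{Open problems in analysis of Boolean functions}, arXiv:1204.6447 (2012).

\bibitem{ONeil} P. E. O'Neil, \emph{Hyperplane cuts of an $n$-cube}, Discrete Math. 1 (1971), 193--195.

\bibitem{OpenAI} OpenAI, \emph{Average sensitivity of polynomial threshold functions}, preprint, September 25, 2026, \texttt{github.com/openai/math}.

\bibitem{Peres} Y. Peres, \emph{Noise stability of weighted majority}, arXiv:math/0412377 (2004).

\end{thebibliography}

\end{document}
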